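\documentclass[12pt,letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\D}{\nabla}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Imag}{Im}

\title[Sharp interior regularity]{Sharp interior regularity for the relativistic heat cost and the special Lagrangian curvature equation}
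\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Monge--Amp\`ere type equation of the relativistic cost $\sqrt{a^2-|x-y|^2}$ with constant right-hand side. For all $n\geq2$ and $k\geq1$ we construct a generalized solution on a ball in $\R^n$ that is exactly of class $C^{1,\frac1{2k+1}}$ and is a limit of analytic solutions. There is also a generalized solution that is not $C^1$. The exponents $\frac1{2k+1}$ occur as well for the special Lagrangian curvature equation, at every non-critical phase with $|\Theta|<(n-1)\pi/2$. Thus no H\"older exponent for the gradient is valid on all balls. Nevertheless, we prove a pure interior $C^{1,\alpha}$ estimate for smooth solutions with supercritical phase, and for smooth admissible solutions of the planar transport equation. On a ball of radius $R$ the exponent is $\alpha=e^{-C/R}$. Outside the range of phases that force convexity or concavity, this is optimal up to the value of $C$.
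\end{abstract}
\maketitle

\section{Introduction}

The potential of an optimal transport problem solves an equation of Monge--Amp\`ere type, and its regularity depends on the cost through the condition (MTW) of Ma, Trudinger and Wang~\cite{MTW05}. When the weak form of this condition fails, Loeper~\cite{Lo09} found smooth densities for which the potential is not $C^1$. His argument chooses the densities, so it does not tell how singular the solutions of a given equation can be.

We address this question for Brenier's relativistic heat cost~\cite{Br03}. For $a>0$ it is given by
\begin{equation}\label{eq:cost}
c(x,y)=\begin{cases}\sqrt{a^2-|x-y|^2},&|x-y|<a,\\ -\infty,&|x-y|\geq a,\end{cases}
\end{equation}
and it violates (MTW); see \cite[Section~6]{QZ24}. A differentiable potential $u$ generates the map
\begin{equation}\label{eq:T}
T_u(x)=x+\frac{a\D u(x)}{\sqrt{1+|\D u(x)|^2}},
\end{equation}
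whose Jacobian equals a constant $\lambda>0$ when
\begin{equation}\label{eq:ot}
\det\left(I+\frac{a}{\sqrt{1+|\D u|^2}}\Big(I-\frac{\D u\otimes\D u}{1+|\D u|^2}\Big)D^2u\right)=\lambda .
\end{equation}

We call a function \emph{exactly $C^{1,\alpha}$} at a point if it is $C^{1,\alpha}$ near that point and is not $C^{1,\beta}$ in any neighborhood of it for any $\beta>\alpha$. Wu~\cite{Wu26} constructed a generalized solution of \eqref{eq:ot} (Definition~\ref{def:gs}) that is exactly $C^{1,\frac1{2n-1}}$. Our first result shows that in each fixed dimension the exponent can be arbitrarily small, and that differentiability can fail.

\begin{theorem}\label{thm:A}
Let $n\geq2$ and $a,\lambda>0$.
\begin{enumerate}
\item[\rm(i)] For every integer $k\geq1$, equation \eqref{eq:ot} has a generalized solution $u\in C^{1,\frac1{2k+1}}(B_R)$ on some ball $B_R\subset\R^n$ that is exactly $C^{1,\frac1{2k+1}}$ at the origin. It is the limit in $C^1(\overline{B_R})$ of real-analytic $c$-convex solutions.
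\item[\rm(ii)] Equation \eqref{eq:ot} has a generalized solution on a ball in $\R^n$ that is Lipschitz but not $C^1$.
\end{enumerate}
\end{theorem}

The number $\frac1{2n-1}$ is the sharp exponent for bounded densities under the strong (MTW) condition~\cite{Liu09}. By Theorem~\ref{thm:A}, it is not a lower threshold for the relativistic cost. Part (ii) is the easier half: it combines the rotational ansatz of \cite{Wu26} with the reflection that Qiu and Tao~\cite{QT26} used to obtain a Lipschitz viscosity solution in the plane. Part (i) needs a different construction, without rotational symmetry.

That construction also applies to the special Lagrangian curvature equation
\begin{equation}\label{eq:slce}
\sum_{i=1}^n\arctan\kappa_i=\Theta,
\end{equation}
where $\kappa_1,\dots,\kappa_n$ are the principal curvatures of the graph of $u$. The phase is \emph{critical} if $|\Theta|=(n-2)\pi/2$, and \emph{supercritical} or \emph{subcritical} if $|\Theta|$ is larger or smaller. Qiu and Zhou~\cite{QZ24} proved interior curvature estimates for the critical phase and for convex solutions, and conjectured that singular $C^{1,\alpha}$ solutions exist for supercritical phases. For $n=2$ and $0<\Theta<\pi/2$, Wu~\cite{Wu26} and Qiu--Tao~\cite{QT26} independently found smooth solutions whose limit is exactly $C^{1,1/3}$. This excludes a priori $C^{1,\beta}$ estimates for $\beta>1/3$. It leaves open the range $\beta\leq1/3$, as well as the supercritical phases for $n\geq3$.

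\begin{theorem}\label{thm:B}
Let $n\geq2$, $|\Theta|<(n-1)\pi/2$, $|\Theta|\neq(n-2)\pi/2$ and $M>0$. There are $\gamma,R_0>0$, depending only on $n,\Theta,M$, with the following property. For every $R\in(0,R_0]$ and every integer $1\leq k\leq e^{\gamma/R}$, there are real-analytic solutions $u_j$ of \eqref{eq:slce} on $B_R$, with $|\D u_j|\leq M$, that converge in $C^1(\overline{B_R})$ to a function which is exactly $C^{1,\frac1{2k+1}}$ at the origin. In particular, for every $\beta>0$ the interior $C^{1,\beta}$ estimate fails on all sufficiently small balls.
\end{theorem}

Solutions with $|\Theta|\geq(n-1)\pi/2$ are convex or concave. So Theorem~\ref{thm:B} covers every phase at which the hypotheses of Qiu and Zhou can fail. Since the limits are viscosity solutions, it confirms their conjecture in all dimensions.

The radius in Theorem~\ref{thm:B} shrinks like $1/\log k$. One would like to know whether all $k$ occur on a single ball, so that no H\"older estimate for the gradient holds at all. For supercritical phases the answer is no, and $1/\log k$ is the correct order. We call a $C^2$ solution of \eqref{eq:ot} \emph{admissible} if $1+a\kappa_i>0$ for all $i$; every $c$-convex $C^2$ solution is admissible.

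\begin{theorem}\label{thm:C}
Consider either smooth solutions of \eqref{eq:slce} with $n\geq2$ and $|\Theta|>(n-2)\pi/2$, or smooth admissible solutions of \eqref{eq:ot} with $n=2$.
\begin{enumerate}
\item[\rm(i)] If $u$ is such a solution on $B_R$, with $R\leq1$ and $\osc_{B_R}u\leq MR$, then for $x,x'\in B_{R/2}$
\[
|\D u(x)|\leq C,\qquad |\D u(x)-\D u(x')|\leq C\Big(\frac{|x-x'|}{R}\Big)^{\alpha},\qquad \alpha=e^{-C/R},
\]
where $C$ depends only on $M$ and on the parameters of the equation.
\item[\rm(ii)] If $n=2$, a locally uniform limit of such solutions is, at each point, either real analytic or exactly $C^{1,\frac1{2k+1}}$ for some integer $k\geq1$.
\end{enumerate}
\end{theorem}

Thus, for limits of smooth solutions in the plane, our list of exponents is complete. It also follows that the planar Lipschitz solutions in \cite{QT26} and in Theorem~\ref{thm:A}(ii) cannot be approximated near their singular points by smooth admissible solutions. The examples and the estimate match as follows.

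\begin{corollary}\label{cor}
Fix $M>0$. Consider \eqref{eq:slce} with $(n-2)\pi/2<|\Theta|<(n-1)\pi/2$, or admissible solutions of \eqref{eq:ot} with $n=2$. Let $\alpha_*(R)$ be the supremum of all $\beta\leq1$ for which $[\D u]_{C^{0,\beta}(B_{R/2})}$ is bounded uniformly over the smooth solutions on $B_R$ with $\osc_{B_R}u\leq MR$. Then there are $C,\gamma>0$ such that
\[
e^{-C/R}\leq\alpha_*(R)\leq e^{-\gamma/R}\qquad\text{for all small }R>0.
\]
\end{corollary}

The examples are built in three steps. A partial Legendre transform turns an infinite curvature into a zero of a second derivative $w_{ss}$. We then find a solution for which $w_{ss}$ vanishes on a hyperplane and is positive off it. Finally we perturb its Cauchy data along a thin strip, so that $w_{ss}$ has a zero of order $2k$ and the transform can be inverted on a ball. The idea of transforming a Cauchy--Kovalevskaya solution into a singular one is due to Nadirashvili--Vl\u{a}du\c{t}~\cite{NV10} and Wang--Yuan~\cite{WY13}. The latter obtained the exponents $\frac1{2k+1}$ for the special Lagrangian \emph{Hessian} equation with subcritical phase.

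For Theorem~\ref{thm:C} we use the Legendre transform of $u+K|x|^2/2$, a version of the Lewy--Yuan rotation~\cite{Yu06,CSY23}. Yuan's Liouville theorem shows that it is uniformly analytic at scale $R$. Propagation of smallness along segments of bounded length then limits how flat it can be, at a cost of $e^{C/R}$.

Section~\ref{sec:prelim} puts the two equations in a common form and gives criteria for generalized solutions. Sections~\ref{sec:A}, \ref{sec:B} and \ref{sec:C} prove Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C}.

\subsection*{Notation}
We write $B_r(x)$ for an open ball and $B_r=B_r(0)$. The imaginary unit is $\ii$. Functions of symmetric matrices are defined by spectral calculus. The positive constant $C$ may change from line to line.

\section{Preliminaries}\label{sec:prelim}

\subsection{A common form of the equations}
Put $G(p)=\sqrt{1+|p|^2}\,(I+p\otimes p)$. The principal curvatures of the graph of $u$ are the eigenvalues of $G(\D u)^{-1}D^2u$. Hence \eqref{eq:ot} reads
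\begin{equation}\label{eq:prod}
\prod_{i=1}^n(1+a\kappa_i)=\lambda .
\end{equation}
For $\mu>0$ and $\tau\in\R$ we consider
\begin{equation}\label{eq:E}
\sum_{i=1}^n\phi(\kappa_i)=\Theta,\qquad \phi(\kappa):=\arctan(\mu\kappa+\tau).
\end{equation}
Equation \eqref{eq:slce} is the case $\mu=1$, $\tau=0$. Two real numbers have arctangents adding up to $\pi/2$ precisely when they are positive with product $1$. So for $n=2$ the admissible solutions of \eqref{eq:ot} are the solutions of \eqref{eq:E} with
\begin{equation}\label{eq:param}
\mu=a/\sqrt\lambda,\qquad\tau=1/\sqrt\lambda,\qquad\Theta=\pi/2 .
\end{equation}

\subsection{Generalized solutions}
We use the same notions as \cite{Wu26}.

\begin{definition}\label{def:gs}
Let $u$ be lower semicontinuous on a domain $\Om$. A function $c(\cdot,y)+b$ is a {\bf $c$-support} of $u$ at $x_0$ if it lies below $u$ in $\Om$ and equals $u$ at $x_0$. The set of all such $y$ is denoted by $T_u(x_0)$. We call $u$ {\bf $c$-convex} if $T_u(x_0)\neq\emptyset$ for all $x_0\in\Om$. A $c$-convex $u$ is a {\bf generalized solution} of \eqref{eq:ot} if $|T_u(E)|=\lambda|E|$ for all Borel sets $E\subset\Om$.
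\end{definition}

Where a $c$-convex $u$ is differentiable, $T_u$ is single-valued and given by \eqref{eq:T}.

\begin{lemma}\label{lem:measure}
Let $u$ be $c$-convex in $\Om$, and let $\Sigma\subset\Om$ be relatively closed with $|\Sigma|=|T_u(\Sigma)|=0$. If $u$ is a $C^2$ solution of \eqref{eq:ot} in $\Om\setminus\Sigma$, then it is a generalized solution in $\Om$.
\end{lemma}
\begin{proof}
On $\Om\setminus\Sigma$ the map $T_u$ is a local diffeomorphism with Jacobian $\lambda$, so it suffices to show that it is injective there. Suppose $T_u(x_0)=T_u(x_1)=y_0$, and let $X_0,X_1$ be the local inverses with $X_i(y_0)=x_i$. For $y$ near $y_0$, both numbers $c(X_i(y),y)-u(X_i(y))$ equal $\sup_\Om(c(\cdot,y)-u)$. Differentiate at $y_0$ and use $\D_xc(x_i,y_0)=\D u(x_i)$. This gives $\D_yc(x_0,y_0)=\D_yc(x_1,y_0)$. Since $\D_yc=(x-y)/\sqrt{a^2-|x-y|^2}$ is injective in $x$, we get $x_0=x_1$.
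\end{proof}

\subsection{A criterion for \texorpdfstring{$c$}{c}-convexity}
The next lemma is a local version of Blaschke's rolling theorem.

\begin{lemma}\label{lem:roll}
There is $R_1=R_1(n,a)>0$ with the following property. Let $R\leq R_1$, and let $u\in C^2(B_{3R})$ satisfy $|\D u|\leq1$ and $\kappa_i\geq-1/a$ for all $i$. If $x_0\in B_R$ and $y_0$ is the right-hand side of \eqref{eq:T} at $x_0$, then
\begin{equation}\label{eq:support}
u(x)\geq u(x_0)+c(x,y_0)-c(x_0,y_0)\qquad\text{for all }x\in B_R .
\end{equation}
\end{lemma}
\begin{proof}
We have $|x_0-y_0|\leq a/\sqrt2$. If $R\leq a/20$, then $\ell=c(\cdot,y_0)$ is smooth on $B_{2R}(x_0)$, with $|\D\ell|\leq2$ and $D^2\ell=-G(\D\ell)/a$. Since $D^2u\geq-G(\D u)/a$, the difference $\psi=u-\ell$ satisfies
\[
D^2\psi\geq-\Lambda|\D\psi|\,I\quad\text{in }B_{2R}(x_0),\qquad\D\psi(x_0)=0,
\]
with $\Lambda=\Lambda(n,a)$. Assume also that $2\Lambda R<1$.

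The function $\chi=(4R^2-|x-x_0|^2)^{-1}$ satisfies $|\D\chi|\leq4R\chi^2$ and $D^2\chi\geq2\chi^2I$. Let $t>0$. At a critical point of $\psi+t\chi$ we have $|\D\psi|=t|\D\chi|$, so
\[
D^2(\psi+t\chi)\geq t\chi^2(2-4\Lambda R)I>0 .
\]
Every zero of $\D(\psi+t\chi)$ therefore has index $1$. This vector field points outward near $\partial B_{2R}(x_0)$, so it has degree $1$ and exactly one zero, namely $x_0$. Hence $x_0$ minimizes $\psi+t\chi$ on $B_{2R}(x_0)\supset B_R$. Let $t\to0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

Sections~\ref{ss:leg}--\ref{ss:profile} prove the following proposition, which we use for both equations.

\begin{proposition}\label{prop}
Let $M>0$, and suppose that $q_2,\dots,q_n\in\R$ satisfy
\begin{equation}\label{eq:H}
\sum_{j=2}^n\phi(q_j)=\Theta-\frac\pi2,\qquad\sum_{j=2}^nq_j\phi'(q_j)<0 .
\end{equation}
Then there are $\gamma,R_0>0$ such that the following holds for $0<R\leq R_0$ and integers $1\leq k\leq e^{\gamma/R}$. There are real-analytic solutions of \eqref{eq:E}, with gradients bounded by $M$, that converge in $C^1(\overline{B_R})$ to a function $u\in C^{1,\frac1{2k+1}}(\overline{B_R})$. The limit is exactly $C^{1,\frac1{2k+1}}$ at the origin, has $\D u(0)=0$, and is a real-analytic solution of \eqref{eq:E} outside $\{x_1=x_n=0\}$.
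\end{proposition}

\subsection{Reduction to a Cauchy problem}\label{ss:leg}
Let $w$ be a function of $(s,z)$, where $s\in\R$ and $z=(z_2,\dots,z_n)$. The subscripts $s$ and $n$ denote derivatives in $s$ and $z_n$. Set
\[
\Psi=(w_s,z),\qquad P=(s,-\D_zw),\qquad J[w]=(s,\D_zw,D^2w).
\]
Where $w_{ss}>0$, the map $\Psi$ is a local diffeomorphism, and we define $u$ by
\begin{equation}\label{eq:leg}
u\circ\Psi=sw_s-w .
\end{equation}
Then $\D u\circ\Psi=P$ and $(D^2u\circ\Psi)D\Psi=DP$. In particular $\partial_{11}u=1/w_{ss}$. We work near the jet
\[
J_0=\big(0,0,\diag(0,-q_2,\dots,-q_n)\big).
\]

\begin{lemma}\label{lem:Phi}
There are a neighborhood $\mathcal U$ of $J_0$ and a real-analytic function $\Phi$ on $\mathcal U$, independent of the entry $w_{nn}$ and with $\Phi(J_0)=-q_n$, with the following property. If $J[w]\in\mathcal U$, $w_{ss}>0$ and
\begin{equation}\label{eq:CK}
w_{nn}=\Phi(J[w]),
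\end{equation}
then $u$ solves \eqref{eq:E}.
\end{lemma}
\begin{proof}
The quantity
\[
\mathcal D=\det\big((1+\ii\tau)D\Psi+\ii\mu\,G(P)^{-1}DP\big)
\]
is an analytic function of $J[w]$, whatever the sign of $w_{ss}$. At $J_0$ it equals $\ii\mu\prod_{j\geq2}(1+\ii(\mu q_j+\tau))$, which has argument $\Theta$ by \eqref{eq:H}. Thus $J_0$ solves
\begin{equation}\label{eq:Im}
\Imag(e^{-\ii\Theta}\mathcal D)=0 .
\end{equation}
The derivative of the left-hand side in $w_{nn}$ at $J_0$ is $-|\mathcal D|\phi'(q_n)\neq0$. By the implicit function theorem, \eqref{eq:Im} takes the form \eqref{eq:CK} near $J_0$.

If $w_{ss}>0$, then $\mathcal D=w_{ss}\prod_j(1+\ii(\mu\kappa_j+\tau))$, so \eqref{eq:Im} says that $\sum\phi(\kappa_j)\equiv\Theta$ modulo $\pi$. The $\kappa_j$ are the roots of the polynomial $\det(G(P)^{-1}DP-\kappa D\Psi)$, which tends to $\prod_{j\geq2}(q_j-\kappa)$ as $J[w]\to J_0$. Hence $n-1$ of the curvatures tend to $q_2,\dots,q_n$. The remaining one tends to $+\infty$, because $\partial_{11}u\to+\infty$. So $\sum\phi(\kappa_j)\to\Theta$, and the congruence is an equality if $\mathcal U$ is small.
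\end{proof}

By the Cauchy--Kovalevskaya theorem, \eqref{eq:CK} has an analytic solution $\bar w$ near the origin with
\[
\bar w=-\frac12\sum_{j=2}^{n-1}q_jz_j^2,\qquad\bar w_n=0\qquad\text{on }\{z_n=0\}.
\]
These data give $J[\bar w](0)=J_0$, $\bar w_s=O(z_n^2)$ and $\D_z\bar w=O(|z|)$. The inequality in \eqref{eq:H} is used only in the next lemma.

\begin{lemma}\label{lem:base}
There is $c_0>0$ such that $\bar w_{ss}\geq2c_0z_n^2$ near the origin.
\end{lemma}
\begin{proof}
By the Cauchy data, $\bar w_{ss}/z_n^2$ is analytic, so we must show that $\bar w_{ssnn}(0)>0$. Put $q(s)=-\bar w_{nn}(s,0)$ and $W=\sqrt{1+s^2}$. On the line $z=0$,
\begin{gather*}
D\Psi=\diag(0,1,\dots,1),\qquad DP=\diag(1,q_2,\dots,q_{n-1},q(s)),\\
G(P)=\diag(W^3,W,\dots,W).
\end{gather*}
Since $q(0)=q_n$, equation \eqref{eq:Im} and continuity give
\[
\sum_{j=2}^{n-1}\phi(q_j/W)+\phi(q(s)/W)=\Theta-\frac\pi2 .
\]
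Differentiating at $s=0$, we find $q'(0)=0$ and then $\phi'(q_n)q''(0)=\sum_{j=2}^nq_j\phi'(q_j)<0$.
\end{proof}

\subsection{The Cauchy problem on a thin strip}
We now add a function $f(s)$ to the Cauchy data. It is important that the error at a point is controlled by the size of $f''$ near that point only.

\begin{lemma}\label{lem:strip}
There are $\delta,\sigma\in(0,1)$ and $C_0>0$, with $8C_0\sigma^2\leq1$, such that the following holds for $L,h\in(0,\delta]$. Let $f$ be holomorphic in $\{|\Imag\xi|<h\}$ and real on $\R$, and assume that
\[
m(s):=\sup_{\xi\in\CC,\ |\xi-s|<h}|f''(\xi)|\leq\delta\qquad\text{for }s\in[-L,L].
\]
Then \eqref{eq:CK} has a real-analytic solution $w=\bar w+f(s)+\zeta$ in a neighborhood of $\mathcal Q=\{|s|\leq L,\ |z|\leq\sigma h\}$, with $\zeta=\zeta_n=0$ on $\{z_n=0\}$. On $\mathcal Q$,
\begin{equation}\label{eq:zeta}
h^{-1}|\D\zeta|+|D^2\zeta|\leq C_0m(s),\qquad|\zeta_{ss}|\leq C_0m(s)\frac{z_n^2}{h^2}.
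\end{equation}
For a family of such data of the form $f+\ve s^2/2$, the solution depends continuously on $\ve$ in $C^2(\mathcal Q)$.
\end{lemma}
\begin{proof}
We use the Cauchy--Kovalevskaya theorem in the form given by the method of majorants \cite[Chapter~3]{Jo82}. Let $H$ be holomorphic and bounded by $\Lambda$ in the polydisc of radius $r$ about the origin, and independent of the entry $Z_{nn}$. Then the problem
\[
Z_{nn}=H(\xi,\eta,\D Z,D^2Z),\qquad Z=Z_n=0\quad\text{on }\{\eta_n=0\},
\]
has a unique holomorphic solution in a polydisc about the origin. The radius of this polydisc and a bound for $Z$ depend only on $n,r,\Lambda$. The Taylor coefficients of $Z$ are universal polynomials in those of $H$.

Fix $s_0\in[-L,L]$ and $t\in\CC$ with $|t|m(s_0)<2\delta$. We seek a solution of \eqref{eq:CK} of the form
\[
\bar w+tf(s)+h^2Z(\xi,\eta),\qquad(s,z)=(s_0+h\xi,h\eta).
\]
With $\ee_1$ the first coordinate vector, the equation becomes
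\[
Z_{nn}=\Phi\Big(J[\bar w]+\big(0,\ h\D_\eta Z,\ tf''\,\ee_1\otimes\ee_1+D^2Z\big)\Big)-\Phi(J[\bar w]).
\]
If $\delta$ is small, the right-hand side is holomorphic and bounded in a polydisc, with radius and bound independent of $s_0,t,h,L,f$. Hence $Z$ exists, and $|Z|\leq C$, in a polydisc of fixed radius $4\sigma$.

The Taylor coefficients of $Z$ are holomorphic in $t$, and therefore so is $Z$. Moreover $Z=0$ for $t=0$. By the Schwarz lemma in $t$, we have $|Z|\leq Cm(s_0)$ for $t=1$. Cauchy's estimates bound the derivatives of $Z$ up to order four by $Cm(s_0)$ in the polydisc of radius $2\sigma$. Since $Z=Z_n=0$ on $\{\eta_n=0\}$, it follows that $|Z_{\xi\xi}|\leq Cm(s_0)|\eta_n|^2$ there.

The solutions obtained for $t=1$ and different $s_0$ are real, and they agree on overlaps by uniqueness. They define $w$, and \eqref{eq:zeta} follows by taking $s_0=s$. Decreasing $\sigma$ gives $8C_0\sigma^2\leq1$. For the last assertion, note that the functions $Z$ are uniformly bounded and that their Taylor coefficients are continuous in $\ve$.
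\end{proof}

\subsection{The singular profile and the choice of radius}\label{ss:profile}
Fix $0<L\leq\min\{\delta,M/2\}$ so small that, in a neighborhood of $[-L,L]\times\{0\}$, Lemma~\ref{lem:base} applies and $J[\bar w]\in\mathcal U$. Below, $h$ is small in terms of $L$ and the constants already fixed, but not in terms of $k$. Put
\[
R=\sigma h/2,\qquad\gamma=\sigma L/8,
\]
so that the condition $k\leq e^{\gamma/R}$ means $k\leq e^{L/(4h)}$. Define
\[
E(s)=h^{1/4}\frac{\cosh(s/\sqrt h)}{\cosh(L/\sqrt h)},\qquad\rho(s)=E(s)\tanh^{2k}\Big(\frac s{2h}\Big).
\]
For $0\leq\ve\leq h^3$, let $f$ be given by $f''=\rho+\ve$ and $f(0)=f'(0)=0$.

\begin{lemma}\label{lem:datum}
If $h$ is small and $1\leq k\leq e^{L/(4h)}$, then on $[-L,L]$
\[
m\leq3h^{1/4},\qquad m\leq4\rho+3h^3,
\]
and $\pm f'(\pm L)\geq h^{3/4}/6$.
\end{lemma}
\begin{proof}
Let $|\xi-s|<h$. We have $|\tanh(\xi/2h)|\leq1$, because $|\Imag(\xi/2h)|<\pi/4$. Also $|E(\xi)|\leq e^{\sqrt h}E(s)\leq2E(s)$. Hence $m\leq2E+h^3\leq3h^{1/4}$.

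For $|s|\leq L/2$ we have $E(s)\leq2e^{-L/(2\sqrt h)}\leq h^3$. For $|s|\geq L/2$,
\[
\tanh^{2k}(s/2h)\geq1-4ke^{-L/(2h)}\geq\tfrac12,
\]
so $E\leq2\rho$. This proves the second bound. Finally, $\rho\geq h^{1/4}/(2e)$ on $[L-\sqrt h,L]$, and $f''$ is even and non-negative. This gives the last bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
{\it Step 1: the transform can be inverted.}
Let $w^\ve$ be the solution given by Lemma~\ref{lem:strip}, with associated maps $\Psi^\ve$ and $P^\ve$. By Lemmas~\ref{lem:base}--\ref{lem:datum}, on $\mathcal Q$ we have
\begin{equation}\label{eq:pos}
w^\ve_{ss}\geq2c_0z_n^2+\rho+\ve-C_0(4\rho+3h^3)\frac{z_n^2}{h^2}\geq\frac{\rho(s)}2+\ve+c_0z_n^2,
\end{equation}
provided that $3C_0h\leq c_0$. So $w^\ve_s$ is strictly increasing in $s$, even for $\ve=0$, and $\Psi^\ve$ is injective on $\mathcal Q$.

By \eqref{eq:zeta} and $\bar w_s=O(z_n^2)$, we have $|w^\ve_s-f'|\leq Ch$. Therefore
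\[
\pm w^\ve_s(\pm L,z)\geq h^{3/4}/6-Ch>h,
\]
and $\Psi^\ve(\mathcal Q)\supset\overline{B_{2R}}$. For small $h$, estimate \eqref{eq:zeta} also gives $J[w^\ve]\in\mathcal U$ and $|P^\ve|\leq L+Ch\leq M$ on $\mathcal Q$. Define $u^\ve$ on $B_{2R}$ by \eqref{eq:leg}. For $\ve>0$, Lemma~\ref{lem:Phi} and \eqref{eq:pos} show that $u^\ve$ is a real-analytic solution of \eqref{eq:E} with $|\D u^\ve|\leq M$.

{\it Step 2: passage to the limit.}
We omit the superscript when $\ve=0$. Since $w^\ve\to w$ in $C^2(\mathcal Q)$ and $\Psi$ is injective on the compact set $\mathcal Q$, the inverses $(\Psi^\ve)^{-1}$ converge uniformly to $\Psi^{-1}$ on $B_{2R}$. Hence $u^\ve\to u$ in $C^1(\overline{B_R})$, with $\D u=P\circ\Psi^{-1}$ and $\D u(0)=0$. By \eqref{eq:pos}, $w_{ss}$ vanishes only on $\{s=z_n=0\}$, and $\Psi$ maps this set into $\{x_1=x_n=0\}$. Elsewhere $u$ is an analytic solution.

{\it Step 3: the exact regularity.}
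In this step constants may depend on $k$ and $h$. Since $\rho\geq s^{2k}/C$ on $[-L,L]$, integrating \eqref{eq:pos} gives
\[
|s-s'|^{2k+1}\leq C|w_s(s,z)-w_s(s',z)|.
\]
If $x=\Psi(s,z)$ and $x'=\Psi(s',z')$, then
\begin{equation}\label{eq:holder}
|w_s(s,z)-w_s(s',z)|\leq|x_1-x_1'|+C|z-z'|\leq C|x-x'|.
\end{equation}
So $\Psi^{-1}$, and with it $\D u$, is H\"older continuous with exponent $\frac1{2k+1}$. On the line $z=0$ we have $\partial_1u=s$ and $x_1=f'(s)=c_1s^{2k+1}(1+o(1))$ with $c_1>0$. Hence no larger exponent is possible at the origin.
\end{proof}

\subsection{Verification of the generalized solution}
\begin{proof}[Proof of Theorem~\ref{thm:A}(i)]
In the plane, with the parameters \eqref{eq:param}, the number $q_2=-1/a$ satisfies \eqref{eq:H}. Apply Proposition~\ref{prop} with $M=1$ on a disc of radius $3R$, where $R\leq R_1$ is so small that $3R\leq R_0$ and $k\leq e^{\gamma/(3R)}$.

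Regard the resulting functions as functions on $B_{3R}\subset\R^n$ that do not depend on $x_3,\dots,x_n$. The additional principal curvatures vanish, so by \eqref{eq:prod} the approximating functions are admissible solutions of \eqref{eq:ot}. By Lemma~\ref{lem:roll} they satisfy \eqref{eq:support}, and this inequality is preserved under $C^1$ convergence. Hence they and their limit $u$ are $c$-convex in $B_R$.

On $\Sigma=B_R\cap\{x_1=x_2=0\}$ we have $\D u=0$, so $T_u(\Sigma)=\Sigma$ is a null set. Lemma~\ref{lem:measure} completes the proof.
\end{proof}

\subsection{A profile with a corner}
\begin{proof}[Proof of Theorem~\ref{thm:A}(ii)]
{\it Step 1: the profile.}
Write $x=(x',t)\in\R^{n-1}\times\R$ and, as in \cite{Wu26}, let $u=\sqrt{r(t)^2-|x'|^2}$. With $s=dr/dt$, the map \eqref{eq:T} is $(\mathcal Ax',\mathcal B)$, where
\[
\mathcal A=1-\frac a{r\sqrt{1+s^2}},\qquad\mathcal B=t+\frac{as}{\sqrt{1+s^2}}.
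\]
Equation \eqref{eq:ot} becomes $\mathcal A^{n-1}d\mathcal B/dt=\lambda$. With $s$ as the independent variable, this is the system
\[
\frac{dt}{ds}=\frac{a\mathcal A^{n-1}}{(\lambda-\mathcal A^{n-1})(1+s^2)^{3/2}},\qquad\frac{dr}{ds}=s\frac{dt}{ds}.
\]
We solve it with $t=0$ and $r=a/\sqrt2$ at $s=1$. There $\mathcal A=0$ and $d\mathcal A/ds=1/2$, so $\mathcal A$ and $dt/ds$ are positive for $s$ slightly larger than $1$. We obtain a convex $C^1$ function $r(t)$ for small $t\geq0$, smooth for $t>0$ and with slope $1$ at $t=0$. Extend it evenly; it remains convex. On a small ball $B_R$ the function $u$ is Lipschitz, solves \eqref{eq:ot} off $\Sigma=B_R\cap\{t=0\}$, and is not differentiable on $\Sigma$.

{\it Step 2: $u$ is $c$-convex.}
We follow the argument of \cite{Wu26}. By symmetry it suffices to consider $x_0=(x_0',t_0)$ with $t_0\geq0$. Let $r_0,\mathcal A_0,\mathcal B_0$ be the values at $t_0$, computed with the right derivative of $r$, and put $g(t)=\sqrt{a^2-(t-\mathcal B_0)^2}$. If $R$ is small, then $0\leq\mathcal A_0<1$ and $g>2R$ on $[-R,R]$. The concave function $\mathcal A_0r_0+g$ has the same value and right derivative at $t_0$ as the convex function $r$, so it lies below $r$.

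The function $(p,v)\mapsto\sqrt{p^2-|v|^2}$ is concave and homogeneous of degree one on $\{p\geq|v|\}$, hence superadditive. Therefore
\[
u(x)\geq\mathcal A_0\sqrt{r_0^2-|x_0'|^2}+\sqrt{g(t)^2-|x'-\mathcal A_0x_0'|^2}
=\mathcal A_0u(x_0)+c\big(x,(\mathcal A_0x_0',\mathcal B_0)\big).
\]
Equality holds at $x_0$, since $g(t_0)=(1-\mathcal A_0)r_0$.

{\it Step 3: $T_u(\Sigma)$ is a null set.}
Let $y=(y',y_n)\in T_u(x_0)$ with $x_0\in\Sigma$. Put $r_0=a/\sqrt2$ and $r_1=\sqrt{a^2-y_n^2}$. Over $\{t=0\}$, an upper hemisphere of radius $r_1$ touches one of radius $r_0$ from below. Hence $r_1\leq r_0$, and the unit normals agree:
\[
\big(x_0'-y',\,c(x_0,y)\big)/r_1=\big(x_0',\,u(x_0)\big)/r_0 .
\]
Comparing derivatives in $t$ gives $|y_n|/c(x_0,y)\leq r_0/u(x_0)$, that is, $|y_n|\leq r_1$. Thus $a^2=r_1^2+y_n^2\leq2r_1^2\leq2r_0^2=a^2$. It follows that $r_1=|y_n|=r_0$ and $y'=0$. So $T_u(\Sigma)$ consists of two points, and Lemma~\ref{lem:measure} applies.
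\end{proof}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}

Replacing $u$ by $-u$, we may assume $\Theta\geq0$. By Proposition~\ref{prop} it suffices to verify \eqref{eq:H} for $\phi=\arctan$. With $q_j=\tan\theta_j$, we need $\theta_2,\dots,\theta_n\in(-\pi/2,\pi/2)$ such that
\begin{equation}\label{eq:angles}
\sum_{j=2}^n\theta_j=\Theta-\frac\pi2,\qquad\sum_{j=2}^n\sin2\theta_j<0 .
\end{equation}

For $1\leq l\leq n-1$ let $I_l=\big((n-2l)\frac\pi2,(n-l)\frac\pi2\big)$. The interval $I_1$ is the supercritical range in the theorem. For $n\geq3$, consecutive intervals among $I_2,\dots,I_{n-1}$ overlap, and their union is the whole subcritical range. Hence $\Theta\in I_l$ for some $l$.

Take $n-1-l$ of the angles equal to $\pi/2$, and the other $l$ equal to $(\Theta-(n-l)\pi/2)/l$. The latter number lies in $(-\pi/2,0)$, so \eqref{eq:angles} holds. Now move this point of the closed cube slightly toward the point whose coordinates all equal $(\Theta-\pi/2)/(n-1)$, which lies in the open cube. Both conditions in \eqref{eq:angles} persist, and all angles now lie in $(-\pi/2,\pi/2)$. \qed

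\section{Proof of Theorem~\ref{thm:C}}\label{sec:C}

By \eqref{eq:param} and the symmetry $u\mapsto-u$ of \eqref{eq:slce}, it suffices to treat \eqref{eq:E} with $(n-2)\pi/2<\Theta<n\pi/2$. Let $u$ be a smooth solution on $B_R$, with $R\leq1$ and $\osc u\leq MR$. Constants in this section depend only on $n,\mu,\tau,\Theta,M$. Since $\phi(\kappa_i)>\Theta-(n-1)\pi/2>-\pi/2$, we have
\begin{equation}\label{eq:lower}
\kappa_i\geq-C .
\end{equation}

\subsection{The gradient bound}
For \eqref{eq:slce} on the unit ball, a gradient estimate is proved in \cite{QZ24}. We need one that is uniform in $R$, and we obtain it by Korevaar's method~\cite{Ko87}.

\begin{lemma}\label{lem:grad}
There is a constant $M_1$ such that $|\D u|\leq M_1$ in $B_{3R/4}$.
\end{lemma}
\begin{proof}
In this proof, subscripts denote covariant derivatives on the graph, in an orthonormal frame of principal directions. Let $\mathcal L\psi=\sum_i\phi'(\kappa_i)\psi_{ii}$, and let $\omega=(1+|\D u|^2)^{-1/2}$ be the vertical component of the unit normal. The Weingarten and Codazzi equations, together with the derivative of \eqref{eq:E}, give
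\[
\omega_i=-\kappa_iu_i,\qquad\mathcal L\omega=-\omega\sum_i\phi'(\kappa_i)\kappa_i^2\leq0 .
\]
Fix $x_0\in B_{3R/4}$. On $\overline{B_{R/8}(x_0)}$ put
\[
\varphi=1+\frac{u-\sup u}{2MR}-\frac{64|x-x_0|^2}{R^2},\qquad\eta=e^{A\varphi}-1,
\]
with $A$ a large constant. Then $\varphi\leq1$, $\varphi(x_0)\geq1/2$, and $\varphi\leq0$ on the boundary. Since $\phi'(\kappa)$ and $\kappa\phi'(\kappa)$ are bounded, $|\mathcal L\varphi|\leq CR^{-2}$.

The function $\eta/\omega$ has a positive interior maximum. At the maximum point,
\begin{equation}\label{eq:max}
Ae^{A\varphi}\varphi_i=-\frac\eta\omega\kappa_iu_i,\qquad\mathcal L\eta\leq\frac\eta\omega\mathcal L\omega\leq0 .
\end{equation}
Suppose that $\omega\leq\omega_0$ there, where $\omega_0=\omega_0(M)$ is small. Then
\[
\sum_i\varphi_iu_i=\frac{1-\omega^2}{2MR}-\frac{128\,\omega^2}{R^2}(x-x_0)\cdot\D u\geq\frac{1-\omega^2}{2MR}-\frac{16\omega}R\geq\frac1{4MR}.
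\]
So $\varphi_iu_i\geq1/(4nMR)$ for some $i$, and $|\varphi_i|\geq1/(4nMR)$ because $|u_i|\leq1$. For this $i$, \eqref{eq:max} gives $\kappa_i<0$, and then \eqref{eq:lower} gives $\phi'(\kappa_i)\geq1/C$. Consequently
\[
\mathcal L\eta\geq Ae^{A\varphi}R^{-2}(A/C-C)>0
\]
for large $A$, which contradicts \eqref{eq:max}. Hence $\omega>\omega_0$ at the maximum point, and $(e^{A/2}-1)/\omega(x_0)\leq e^A/\omega_0$.
\end{proof}

\subsection{The Legendre transform and its analyticity}
For a constant $K>0$ define
\begin{gather*}
N(p)=\mu K\,G(p)^{-1}-\tau I,\qquad Q(p)=\mu^{-1/2}(I+N(p)^2)^{1/2}G(p)^{1/2},\\
\vartheta(p)=\Theta-\frac{n\pi}2+\tr\arctan N(p).
\end{gather*}
The matrix $Q(p)$ is symmetric and positive definite. By \eqref{eq:lower} and Lemma~\ref{lem:grad}, we can fix $K$ so large that
\begin{equation}\label{eq:K}
D^2u+KI\geq I\ \text{ in }B_{3R/4},\qquad\vartheta(p)>\frac{(n-2)\pi}2\ \text{ for }|p|\leq M_1 .
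\end{equation}
The map $Y(x)=\D u(x)+Kx$ then satisfies
\begin{equation}\label{eq:mono}
(Y(x)-Y(x'))\cdot(x-x')\geq|x-x'|^2,
\end{equation}
and is a diffeomorphism of $B_{3R/4}$ onto an open set $\Om$. Since $Y$ is open and does not decrease distances,
\begin{equation}\label{eq:room}
B_{R/8}(Y(x))\subset\Om\qquad\text{for }x\in B_{5R/8}.
\end{equation}
Let $v$ be the Legendre transform of $u+K|x|^2/2$, defined on $\Om$. Then $\D v=Y^{-1}$ and $0<D^2v\leq I$. Also $y-K\D v(y)=\D u(x)$ for $y=Y(x)$.

\begin{lemma}\label{lem:F}
The function $v$ solves
\begin{equation}\label{eq:F}
F(D^2v,\,y-K\D v)=0,
\end{equation}
where $F(S,p):=\vartheta(p)-\tr\arctan\big(N(p)-Q(p)SQ(p)\big)$.
\end{lemma}
\begin{proof}
Let $N$ and $A>0$ be symmetric matrices, and put $H=(I+N^2)^{1/2}$. Then
\[
\big(I+\ii(A^{-1}-N)\big)A=(N+\ii I)H^{-1}\big(I+\ii(N-HAH)\big)H^{-1},
\]
because both sides equal $(I-\ii N)A+\ii I$. Taking the arguments of the determinants gives
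\[
\tr\arctan(A^{-1}-N)=\frac{n\pi}2-\tr\arctan N+\tr\arctan(N-HAH)
\]
modulo $2\pi$. Both sides are continuous on the connected set $\{A>0\}$ and tend to $n\pi/2$ as $A\to0$, so they are equal.

Now take $p=\D u$, $N=N(p)$ and $A=\mu^{-1}G(p)^{1/2}D^2v\,G(p)^{1/2}$. Since $(D^2v)^{-1}=D^2u+KI$, the eigenvalues of $A^{-1}-N$ are $\mu\kappa_i+\tau$, and the left-hand side equals $\Theta$. Finally, $HAH=Q\,D^2v\,Q$.
\end{proof}

The function $F$ is real analytic and $\partial F/\partial S$ is positive definite everywhere. So \eqref{eq:F} is uniformly elliptic on $\{0\leq S\leq I,\ |p|\leq M_1\}$. We will use Yuan's theorem~\cite{Yu06}: \emph{every smooth solution of $\tr\arctan D^2U=\vartheta$ on $\R^n$, with a constant $\vartheta>(n-2)\pi/2$, is a quadratic polynomial.}

\begin{lemma}\label{lem:analytic}
There are constants $\sigma_1\in(0,1)$ and $C$ with the following property. Let $0<d\leq1$, and let $v$ be a smooth solution of \eqref{eq:F} in $B_d(y_0)$ with $0\leq D^2v\leq I$ and $|y-K\D v|\leq M_1$. Then $\D v$ extends holomorphically to $\{y\in\CC^n:|y-y_0|<\sigma_1d\}$, and $|\D v-\D v(y_0)|\leq Cd$ there.
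\end{lemma}
\begin{proof}
The function $V(\xi)=d^{-2}\big(v(y_0+d\xi)-v(y_0)-d\,\xi\cdot\D v(y_0)\big)$ satisfies $V(0)=0$, $\D V(0)=0$, $0\leq D^2V\leq I$, and
\begin{equation}\label{eq:V}
F\big(D^2V,\ p_0+d(\xi-K\D V)\big)=0\qquad\text{in }B_1,
\end{equation}
where $p_0=y_0-K\D v(y_0)$. The second argument of $F$ has norm at most $M_1$.

{\it Step 1: $|D^3V|\leq C$ in $B_{3/4}$.}
Suppose that this fails along a sequence $V_j$. Let $\xi_j$ maximize $(\frac78-|\xi|)|D^3V_j(\xi)|$ on $\overline{B_{7/8}}$, and put $\Lambda_j=|D^3V_j(\xi_j)|$. Then $r_j:=(\frac78-|\xi_j|)\Lambda_j\to\infty$. Let $\widetilde V_j(\xi)$ be $\Lambda_j^2V_j(\xi_j+\xi/\Lambda_j)$ minus its first-order Taylor polynomial at $0$. It solves an equation of the form \eqref{eq:V}, with a parameter $d\leq1/\Lambda_j\to0$. Moreover
\[
0\leq D^2\widetilde V_j\leq I\ \text{ and }\ |D^3\widetilde V_j|\leq2\ \text{ in }B_{r_j/2},\qquad|D^3\widetilde V_j(0)|=1 .
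\]
Schauder estimates for the differentiated equation give local bounds in $C^{3,1/2}$. So a subsequence converges in $C^3_{\rm loc}(\R^n)$ to a smooth solution $V_\infty$ of $F(D^2V_\infty,p)=0$, for some constant $p$ with $|p|\leq M_1$. The function
\[
U(\xi)=\tfrac12\,\xi\cdot N(p)\xi-V_\infty(Q(p)\xi)
\]
satisfies $\tr\arctan D^2U=\vartheta(p)$. By \eqref{eq:K} and Yuan's theorem it is quadratic, which contradicts $|D^3V_\infty(0)|=1$.

{\it Step 2: the holomorphic extension.}
Analyticity is classical. To see that the bounds are uniform we use the parameter trick; compare~\cite{An90}. For small $b\in\R^n$, the map $\chi_b(\xi)=\xi+(1-4|\xi|^2)b$ is a diffeomorphism of $\overline{B_{1/2}}$ that fixes the boundary and sends $0$ to $b$. Evaluate \eqref{eq:V} at $\chi_b(\xi)$ and apply the chain rule. This gives an equation $\mathcal G(U,b)=0$ for $U=V\circ\chi_b-V$, in which the arguments of $F$ are affine in $(\D U,D^2U)$ and rational in $b$.

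Let $\mathcal X$ be the space of complex-valued functions in $C^{2,1/2}(\overline{B_{1/2}})$ that vanish on the boundary. By Step~1 and the analyticity of $F$, the map $\mathcal G$ is holomorphic and uniformly bounded from a ball of fixed radius about the origin of $\mathcal X\times\CC^n$ into $C^{0,1/2}(\overline{B_{1/2}};\CC)$. Also $\mathcal G(0,0)=0$. The derivative $D_U\mathcal G(0,0)$ is a real, uniformly elliptic operator with no zeroth-order term and with coefficients bounded in $C^{0,1/2}$. Hence it has a uniformly bounded inverse \cite[Theorems~3.7, 6.6 and 6.14]{GT}.

Cauchy's estimates bound the derivatives of $\mathcal G$, so the implicit function theorem applies with uniform constants. It gives a holomorphic family of solutions $U_b$, with $\|U_b\|_{\mathcal X}\leq1$, on a complex ball $\{|b|<2\sigma_1\}$ of fixed radius. By local uniqueness, $U_b=V\circ\chi_b-V$ for real $b$ near $0$, so $V(b)=U_b(0)$ for these $b$. Thus $V$ is analytic near $0$. The same argument applies at every point, so this identity holds for all real $|b|<2\sigma_1$. The bound for $\D v$ follows from Cauchy's estimate.
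\end{proof}

\subsection{Propagation of smallness and the H\"older estimate}
The next lemma is a case of the two-constants theorem, with explicit dependence on the length of the domain.

\begin{lemma}\label{lem:small}
Let $L\geq1$ and $\Lambda>0$, and let $\mathcal N\subset\CC$ be the open $1$-neighborhood of $[0,L]$. Suppose that $g$ is holomorphic in $\mathcal N$, with $|g|\leq1$ and $|g(L)|\geq e^{-\Lambda}$. Then, with an absolute constant $C$,
\[
\max_{[0,t]}|g|\geq(t/11)^{\Lambda e^{CL}}\qquad\text{for }0<t\leq\tfrac14 .
\]
\end{lemma}
\begin{proof}
Let $\omega$ be the harmonic function in $\mathcal N\setminus[0,t]$ that equals $1$ on $[0,t]$ and $0$ on $\partial\mathcal N$. Since $\log|g|$ is subharmonic,
\begin{equation}\label{eq:two}
-\Lambda\leq\log|g(L)|\leq\omega(L)\log\max_{[0,t]}|g| .
\end{equation}
On the closed unit disc consider
\[
\psi(\zeta)=\frac1t\int_0^t\log\Big|\frac{1-\xi\zeta}{\zeta-\xi}\Big|\,d\xi .
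\]
This function is continuous, harmonic off $[0,t]$, and zero on the unit circle. It satisfies $\psi\leq\log(4e/t)\leq\log(11/t)$ and $\psi(1/2)\geq\log2$. By the maximum principle, $\omega(1/2)\geq\log2/\log(11/t)$.

The open discs of radius $1/4$ centered on $[1/2,L]$ lie in $\mathcal N\setminus[0,t]$. Harnack's inequality along this segment gives $\omega(L)\geq e^{-CL}/\log(11/t)$. Insert this in \eqref{eq:two}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(i)]
Let $x_0\neq x_1$ lie in $B_{R/2}$. Put $y_i=Y(x_i)$, $\ee=(y_1-y_0)/|y_1-y_0|$ and $d=R/8$. Let $T$ be the first time at which the ray $y_0+t\ee$ leaves $Y(B_d(x_0))$. Then $|\D v(y_0+T\ee)-x_0|=d$, and $d\leq T\leq C$ by \eqref{eq:mono} and Lemma~\ref{lem:grad}. The function
\[
g(t)=\big(\D v(y_0+t\ee)-x_0\big)\cdot\ee,\qquad0\leq t\leq T,
\]
is increasing and $g(0)=0$. By \eqref{eq:mono}, $Tg(T)\geq d^2$.

By \eqref{eq:room}, Lemma~\ref{lem:analytic} applies at every point of the segment. So $g$ extends holomorphically to the $\sigma_1d$-neighborhood of $[0,T]$, with $|g|\leq C_1d$ for some constant $C_1\geq1$. Apply Lemma~\ref{lem:small} to $\zeta\mapsto g(\sigma_1d\zeta)/(C_1d)$, with $L=T/(\sigma_1d)\leq C/R$ and $\Lambda=\log(C/R)$. With $\alpha=e^{-C/R}$ for a larger $C$, we obtain
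\begin{equation}\label{eq:g}
g(t)\geq d\Big(\frac t{11\sigma_1d}\Big)^{1/\alpha}\qquad\text{for }0<t\leq\sigma_1d/4 .
\end{equation}

Take $t=\min\{|y_1-y_0|,\sigma_1d/4\}$. Applying \eqref{eq:mono} to $x_1$ and $\D v(y_0+t\ee)$ gives $g(t)\leq(x_1-x_0)\cdot\ee\leq|x_1-x_0|$. Hence \eqref{eq:g} yields $t\leq CR\,(|x_1-x_0|/R)^\alpha$. Since $|y_1-y_0|\leq C$ and $R\leq1$, we also have $|y_1-y_0|\leq Ct/R$. Therefore
\[
|\D u(x_1)-\D u(x_0)|\leq|y_1-y_0|+K|x_1-x_0|\leq C\Big(\frac{|x_1-x_0|}R\Big)^\alpha .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The lower bound is Theorem~\ref{thm:C}(i). For the upper bound use Theorem~\ref{thm:B}, or Proposition~\ref{prop} with $q_2=-1/a$. Take the gradient bound $M/2$ and $k=\lfloor e^{\gamma/R}\rfloor$. A uniform bound in $C^{1,\beta}(B_{R/2})$ would pass to the limit, and so would force $\beta\leq\frac1{2k+1}\leq e^{-\gamma/R}$.
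\end{proof}

\subsection{The exponents in the plane}
\begin{proof}[Proof of Theorem~\ref{thm:C}(ii)]
Let $n=2$, and let smooth solutions $u_j$ converge uniformly to $u$ near a point, which we take to be the origin. By part (i), the convergence holds in $C^1$ on a smaller ball. We can use the same $K$ for all $j$. The map $Y=\D u+Kx$ is continuous and satisfies \eqref{eq:mono}, so it is a homeomorphism onto a neighborhood of $y^0=Y(0)$. By Lemma~\ref{lem:analytic} and Montel's theorem, a subsequence of the transforms $v_j$ converges smoothly near $y^0$ to a convex analytic solution $v$ of \eqref{eq:F}, with $\D v=Y^{-1}$.

If $D^2v(y^0)>0$, then $u$ is analytic near the origin. Otherwise $D^2v(y^0)$ has rank one, because $F(0,p)=\Theta-\pi\neq0$. After a rotation, $D^2v(y^0)=\diag(0,b)$ with $b>0$. Then $s=y_1-y^0_1$ and $x_2=\partial_2v(y)$ are analytic coordinates near $y^0$, and $x_1=\partial_1v(y)$ is an analytic function $X(s,x_2)$. It is strictly increasing in $s$ by \eqref{eq:mono}, and $X_s(0,0)=0$. Hence
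\[
X(s,0)=c_1s^{2k+1}(1+o(1))
\]
for some $k\geq1$ and $c_1>0$. Since $\partial_1u-\partial_1u(0)=s-Kx_1$, the gradient has no H\"older exponent larger than $\frac1{2k+1}$ at the origin.

Conversely, $\partial_s^{2k+1}X\geq c_1$ near the origin. Consider the finite difference of $X(\cdot,x_2)$ of order $2k+1$ at equally spaced points from $s$ to $s'>s$. It is at least $c_1((s'-s)/(2k+1))^{2k+1}$. By monotonicity it is at most $2^{2k}(X(s',x_2)-X(s,x_2))$. Arguing as in \eqref{eq:holder}, we find that $s$ is a $C^{0,\frac1{2k+1}}$ function of $x$. The same then holds for $Y$ and for $\D u$.
\end{proof}

\begin{remark}
Corollary~\ref{cor} determines the order of $\log(1/\alpha_*(R))$, but not the leading constant. For subcritical phases, and for \eqref{eq:ot} with $n\geq3$, our examples still give $\alpha_*(R)\leq e^{-\gamma/R}$. The proof of Theorem~\ref{thm:C} does not apply in those cases, and we do not know whether any positive exponent survives there on a fixed ball.
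\end{remark}

\end{document}
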